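\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\begin{center}
{\Large \bf Gluon fusion production of the Higgs boson at two loops\\
in supersymmetric models with one extra dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the two-loop $\mathcal{O}(\alpha_s)$ correction to the Higgs coupling to two gluons in five-dimensional supersymmetric theories with a bulk top quark, for a light Higgs and an arbitrary Scherk-Schwarz twist. All Kaluza-Klein modes of the top and gluon supermultiplets are included, to all orders in $m_tR$. The result is finite and is given in closed form. On $S^1/(\mathbb{Z}_2\times\mathbb{Z}_2')$ with $1/R\simeq 2m_t$, the amplitude is $\frac14+(\frac{11}{24}+\frac53 G)\frac{\alpha_s}{\pi}$, where $G$ is Catalan's constant, against $1+\frac{11}{4}\frac{\alpha_s}{\pi}$ in the Standard Model. The ratio of the two rates is 35\% larger than at one loop. We also determine the shift of the point where the amplitude vanishes.
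\end{abstract}

\section{Introduction}

Gluon fusion is sensitive to every coloured particle whose mass depends on the Higgs field, and hence to the Kaluza-Klein (KK) modes of the top quark. In the model of Barbieri, Hall and Nomura \cite{BHN}, the one-loop amplitude was obtained by Cacciapaglia, Cirelli and Cristadoro \cite{CCC}. They found that the top and stop towers cancel most of the Standard Model (SM) term, and all of it near $1/R=300$ GeV. They also pointed out that the two-loop amplitude, which they did not compute, should be important. The original model is no longer compatible with LHC data, but the same top sector appears with a general supersymmetry-breaking twist in later constructions \cite{compact}.

One-loop KK sums have since been performed for universal extra dimensions \cite{petriello}, gauge-Higgs unification \cite{falkowski} and warped models \cite{warped}. Beyond one loop, the Higgs-gluon coupling is known in the SM \cite{SM}, for additional quarks or scalars that exchange ordinary gluons \cite{scalars,generic}, and in the MSSM \cite{MSSM}. In five dimensions there are two-loop results for the Casimir energy \cite{GH} and for the running of couplings \cite{RGE}. To our knowledge, the exchange of KK gluons and gluinos in gluon fusion has not been computed in any model.

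Here we compute the complete $\mathcal{O}(\alpha_s)$ correction at zero Higgs momentum. The result is eqs.~(\ref{FF}) and (\ref{FA}) for a general twist, and eq.~(\ref{main}) for the model of \cite{BHN,CCC}. It cannot be estimated by applying four-dimensional correction factors to each tower: at the one-loop zero that procedure gives the wrong sign. The main tool comes from thermal field theory, where a similar two-loop matching of the gauge coupling is known \cite{thermal}. Momentum conservation in the compact direction makes the three masses in a two-loop vacuum graph add up to zero, and such integrals factorize \cite{DS,DNS}.

\section{The model}

We consider five-dimensional $N=1$ supersymmetric QCD on the interval $0\le y\le\ell$. The left- and right-handed top belong to hypermultiplets $(Q,Q^c)$ and $(U,U^c)$ without bulk masses, and their Yukawa superpotential sits at $y=0$. The supersymmetries preserved by the two boundaries differ by an $SU(2)_R$ rotation, so that a translation by $2\ell$ acts on $SU(2)_R$ doublets as $e^{2\pi i\omega\sigma_2}$. The model of \cite{BHN} has $\omega=1/2$ and $\ell=\pi R/2$. The top sector of \cite{compact}, without the $\mu$ term, has $\omega<1/2$.

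The Higgs field $\phi_H=v+H/\sqrt2$ is treated as a background. We neglect electroweak couplings and the other Yukawa couplings and, as in \cite{CCC}, we do not add operators of higher dimension.

A brane mass term is equivalent to a twist \cite{BFZ}. In the present case, varying the bulk superpotential $Q^c\partial_yQ+U^c\partial_yU$ together with the brane term gives the superfield conditions
\begin{equation}\label{theta}
U^c=Q\tan\theta,\qquad Q^c=U\tan\theta\quad\mbox{at } y=0,\qquad \tan\theta=y_t\,v\,\ell .
\end{equation}
The colour triplets $(Q,U^c)$ and antitriplets $(Q^c,-U)$ are doublets of a flavour symmetry of the bulk action, gauge interactions included. Eq.~(\ref{theta}) is the $v=0$ boundary condition rotated by the angle $\theta$ in this flavour space. The reflection about $y=0$ therefore contains the flavour matrix $\sigma_3\cos2\theta+\sigma_1\sin2\theta$, while the one about $y=\ell$ contains $\sigma_3$. Their product has eigenvalues $e^{\pm2i\theta}$, and each reflection exchanges the two eigenvectors.

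The two hypermultiplets on the interval can thus be unfolded into a single unconstrained hypermultiplet on a circle of length $2\ell$. We measure masses in units of $\pi/\ell$ and set
\begin{equation}
a=\theta/\pi,\qquad a_\pm=a\pm\omega .
\end{equation}
The fifth momentum $m$, which is a signed mass, lies in $\mathbb{Z}+a$ for the Dirac fermion and in $\mathbb{Z}+a_\pm$ for the two complex scalars. It lies in $\mathbb{Z}\pm\omega$ for the gauginos and in $\mathbb{Z}$ for the bosons $A_\mu,A_5,\sigma$ of the vector multiplet. This is the spectrum of \cite{BHN,compact}. In the notation of \cite{CCC}, $\theta=\pi m_tR/2$ at tree level. Unless stated otherwise, $a$, $a_\pm$ and $\omega$ are not integers.

The vector multiplet still obeys the orbifold projection. Its propagator is a direct term plus an image term \cite{images}, each with the weight $g_s^2/2$ appropriate to a circle of length $2\ell$. The image term of a mode with momentum $m$ and $R$-charge $r$ injects $(2m,2r)$ into the line to which it is attached. A closed hypermultiplet loop conserves both quantities, so only $m=r=0$ contributes. For vacuum graphs with one such loop we obtain
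\begin{equation}\label{split}
\mbox{orbifold}=\frac{g_s^2}{2}\Big[\,\mbox{circle}+\mbox{even zero modes}-\mbox{odd zero modes}\,\Big].
\end{equation}
The even field is $A_\mu$. The odd ones are $A_5$, $\sigma$ and the $R$-neutral member of the triplet of auxiliary fields.

\section{The calculation}

Integrating out all massive coloured fields at constant $v$ leaves five-flavour QCD with a $v$-dependent coupling, which we write as
\begin{equation}\label{Fdef}
\frac1{g_s^2(v)}=\mbox{const}+\frac{T_F}{8\pi^2}\,\F,\qquad
\F=\F_0+\frac{\alpha_s}{8\pi}\big(C_F\F_F+C_A\F_A\big),
\end{equation}
with $T_F=1/2$, $C_F=4/3$ and $C_A=3$. By the low-energy theorem \cite{LET}, the coupling of a Higgs that is light compared with the top and stop thresholds follows from $v\to v+H/\sqrt2$. Since $v\,\partial_v=\sin\theta\cos\theta\,\partial_\theta$,
\begin{equation}\label{LET}
\mathcal{L}=\frac{\alpha_s}{12\pi}\,A\,\frac{H}{\sqrt2\,v}\,G^a_{\mu\nu}G^{a\,\mu\nu},\qquad
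A=A_0+\frac{\alpha_s}{\pi}A_1=-\frac34\sin\theta\cos\theta\;\partial_\theta\F .
\end{equation}
In the SM \cite{SM},
\begin{equation}\label{ASM}
A_{SM}=1+\frac{\alpha_s}{4\pi}(5C_A-3C_F)=1+\frac{11}{4}\frac{\alpha_s}{\pi}.
\end{equation}
Real and virtual corrections to the matrix elements of the operator (\ref{LET}) are the same in both theories. Hence the width into gluons and the gluon fusion cross section are both $|A/A_{SM}|^2$ times their SM values.

We use dimensional reduction with $d=4+e$ non-compact dimensions. The KK sums converge for $\mathrm{Re}\,d<0$ and are continued from there. Graphs of the low-energy theory are scaleless, so $\F$ is given directly by the vacuum graphs expanded to second order in a constant gluon field. At this order the conversion of $1/g_s^2$ to the $\overline{\rm MS}$ scheme does not depend on $v$.

All sums can be expressed through one function and its derivatives $h_n=d^nh_0/da^n$:
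\begin{equation}
h_0(a)=\frac1{2\pi^2}\sum_{n\ge1}\frac{\cos2\pi na}{n^3},\quad
h_2=\ln(4\sin^2\pi a),\quad h_3=2\pi\cot\pi a,\quad h_4=-\frac{2\pi^2}{\sin^2\pi a}.
\end{equation}
We omit a factor $1/16\pi^2$ per loop, so that the tadpole is $J=\int(p^2+m^2)^{-1}=\frac2e|m|^{2+e}$, up to an $m$-independent factor $1+\mathcal{O}(e)$. Sums over $m\in\mathbb{Z}+a$ are then Hurwitz zeta functions, and for $e\to0$
\begin{equation}\label{sums}
\sum J=2h_0,\quad \sum\frac Jm=h_1,\quad \sum\frac J{m^2}=h_2,\quad
e\sum\frac J{m^3}=h_3,\quad e\sum\frac J{m^4}=-h_4 .
\end{equation}
Over the non-zero integers, odd sums vanish and
\begin{equation}\label{sums0}
\sum J=2h_0(0),\qquad e\sum\frac J{m^2}=-2,\qquad e\sum\frac J{m^4}=\frac{2\pi^2}3 .
\end{equation}

At one loop a Dirac fermion contributes $\frac23N$ to $\F_0$ and a complex scalar $\frac16N$, where $N=-\partial J/\partial m^2$. Therefore
\begin{equation}\label{F0}
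\F_0=-\tfrac23h_2(a)-\tfrac16\big[h_2(a_+)+h_2(a_-)\big].
\end{equation}
For $\omega=1/2$ this gives $A_0=\cos^2\theta-\frac12\sin^2\theta$, which is the result of \cite{CCC} at $m_H=0$.

\subsection{Bulk contribution}

We combine $A_\mu$, $A_5$ and $\sigma$ into a six-dimensional vector and use background Feynman gauge. The two-loop graphs that depend on $\theta$ contain one loop of the top hypermultiplet. (Graphs with two separate colour traces vanish at second order in the field.) We orient the lines so that $m_1+m_2+m_3=0$. There are four classes:
\begin{center}
\begin{tabular}{cll}
 & lines $1,2,3$ & masses modulo $\mathbb{Z}$\\ \hline
(a) & fermion, fermion, vector & $(a,\,-a,\,0)$\\
(b) & scalar, scalar, vector, plus the seagull & $(a_\pm,\,-a_\pm,\,0)$\\
(c) & fermion, scalar, gaugino & $(a,\,-a_\pm,\,\pm\omega)$\\
(d) & two scalars at a quartic vertex & $(a_\pm,-a_\pm)$, and $(a_+,-a_-)$ four times
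\end{tabular}
\end{center}
Both signs are summed in (b), (c) and (d). The graphs are derived in App.~\ref{graphs}. In App.~\ref{integrals} they are reduced to the products
\begin{equation}\label{basis}
X_{ij}=\frac{J_iJ_j}{m_i^2m_j^2},\qquad Y_{ij}=\frac{eJ_iJ_j}{m_i^3m_j},\qquad
W_{ij}=\frac{eJ_iJ_j}{m_i^4},\qquad V_{ij}=\frac{eJ_iJ_jm_j}{m_i^5},
\end{equation}
where $J_i=J(m_i)$, and a product is to be dropped if $m_i$ or $m_j$ is zero. The summands of $\F_F$ are
\begin{align}
\G_a^F&=\tfrac23eX_{12}+\tfrac13(W_{12}+W_{21})+\sum_{l=1,2}\big[-\tfrac13eX_{l3}+\tfrac23(Y_{l3}-Y_{3l})-\tfrac13W_{l3}\big],\nonumber\\
\G_b^F&=\tfrac16eX_{12}+\tfrac13(Y_{12}+Y_{21})-\tfrac1{24}(W_{12}+W_{21})\nonumber\\
&\quad+\sum_{l=1,2}\big[\tfrac16eX_{l3}+\tfrac13(Y_{l3}+Y_{3l})-\tfrac16W_{l3}\big],\label{GF}\\
\G_c^F&=\tfrac16e(X_{13}-X_{23}-3X_{12})-\tfrac23(Y_{21}+Y_{13}+Y_{23})+\tfrac13(W_{21}-W_{12}+W_{13}+W_{23}),\nonumber\\
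\G_d^F&=-\tfrac1{24}(W_{12}+W_{21}).\nonumber
\end{align}
Those of $\F_A$ are $\G^A_d=0$ and
\begin{align}
\G_a^A&=-\tfrac16eX_{12}+\tfrac13(Y_{12}+Y_{21})+\sum_{l=1,2}\big[\tfrac12eX_{l3}+\tfrac13Y_{l3}+\tfrac43Y_{3l}-\tfrac23(W_{3l}+V_{3l})\big],\nonumber\\
\G_b^A&=-\tfrac1{12}eX_{12}+\sum_{l=1,2}\big[\tfrac1{12}eX_{l3}+\tfrac13(W_{3l}+V_{3l})\big],\label{GA}\\
\G_c^A&=\tfrac16e(X_{12}-3X_{13}-X_{23})-\tfrac13(Y_{12}+Y_{13}+3Y_{31}+Y_{32})+\tfrac13(W_{31}-W_{32}).\nonumber
\end{align}

Each term depends on only two masses, which can be taken as the independent summation variables. Every double sum is thus a product of two of the sums (\ref{sums}) and (\ref{sums0}). In particular, $eX_{ij}$ survives only if one of its lines is the vector, while $Y$ and $V$ terms involving the vector sum to zero. Define
\begin{equation}
\delta h_n=h_n(a_+)+h_n(a_-)-2h_n(a),\qquad \Omega=\delta h_0-2h_0(\omega)+2h_0(0).
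\end{equation}
The $Y$ and $W$ terms in (\ref{GF}) and (\ref{GA}) add up, respectively, to
\begin{align}
\mathcal{B}_F&=\tfrac13\big[2h_4(a)+h_4(a_+)+h_4(a_-)\big]\Omega
+\tfrac23\sum_\pm h_3(a_\pm)\big[h_1(a)\pm h_1(\omega)-h_1(a_\pm)\big],\label{BF}\\
\mathcal{B}_A&=\tfrac13h_3(a)\,\delta h_1+\tfrac13h_3(\omega)\big[h_1(a_+)-h_1(a_-)\big]
+\tfrac23\Big[\frac{4\pi^2}{3}+h_4(\omega)\Big]\delta h_0 .\label{BA}
\end{align}
Including the $eX$ terms, the circle gives
\begin{equation}\label{bulk}
\F_F^{\rm bulk}=\mathcal{B}_F-\tfrac23\delta h_2,\qquad
\F_A^{\rm bulk}=\mathcal{B}_A-2h_2(a)-\tfrac13\big[h_2(a_+)+h_2(a_-)\big].
\end{equation}

\subsection{Brane contribution}

The remaining terms of eq.~(\ref{split}) have $m_3=0$ and $m_1=-m_2=m$. Then $W_{12}=W_{21}=-Y_{12}=-Y_{21}=eX$, with $X=J^2/m^4$, and every graph is a multiple of $eX$. The sum of the even and odd exchanges is read from eqs.~(\ref{GF}) and (\ref{GA}): it is $\G_a$ for the fermion and $\G_b+\G_d$ for each scalar. The odd exchanges are computed in App.~\ref{zero}. The coefficients of $eX$ are
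\begin{equation}\label{table}
\begin{array}{l|ccc}
 & \mbox{even}+\mbox{odd} & \mbox{odd} & \mbox{even}-\mbox{odd}\\ \hline
\mbox{fermion} & \frac43C_F-\frac56C_A & -\frac16C_F & \frac53C_F-\frac56C_A\\[3pt]
\mbox{scalar} & -\frac23C_F-\frac1{12}C_A & -\frac5{12}C_F & \frac16C_F-\frac1{12}C_A
\end{array}
\end{equation}
The sum of $eX$ over $m\in\mathbb{Z}+a$ is $4h_2(a)$.

One counterterm also contributes. As shown in App.~\ref{zero}, the one-loop divergence of the hypermultiplet masses is cancelled by the common rescaling
\begin{equation}\label{ct}
m^2\to m^2(1+\eta),\qquad \eta=\frac{\alpha_sC_F}{8\pi}\,\frac{16}{e}.
\end{equation}
This is the effect of brane kinetic terms for the even superfields, which at first order just lengthen the interval. The angle $\theta$ is not renormalized, since boundary conditions with different $\theta$ are related by a symmetry of the bulk. Because $N\propto|m|^e$, eq.~(\ref{ct}) multiplies $\F_0$ by $1+e\eta/2$, and so adds $8\F_0$ to $\F_F$. A finite change of $\eta$ has no effect as $e\to0$. Adding this term to the last column of (\ref{table}) gives
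\begin{equation}\label{brane}
\F_F^{\rm brane}=-\tfrac23\delta h_2,\qquad
\F_A^{\rm brane}=-\tfrac{10}3h_2(a)-\tfrac13\big[h_2(a_+)+h_2(a_-)\big].
\end{equation}

\subsection{Full result}

From eqs.~(\ref{bulk}) and (\ref{brane}),
\begin{align}
\F_F&=\mathcal{B}_F-\tfrac43\,\delta h_2,\label{FF}\\
\F_A&=\mathcal{B}_A-\tfrac{16}3h_2(a)-\tfrac23\big[h_2(a_+)+h_2(a_-)\big].\label{FA}
\end{align}
Together with eq.~(\ref{LET}), this is the two-loop amplitude for any radius and twist. It is finite, and $A_1$ depends neither on the renormalization scale nor on the finite part of the counterterm (\ref{ct}). It can be tested against five known results, none of which was used in the derivation.

\begin{enumerate}
\item With unbroken $N=2$ supersymmetry the gauge coupling has no two-loop correction. Accordingly, eqs.~(\ref{GF}) and (\ref{GA}) satisfy $\G_a+2\G_b+\G_c+\G_c|_{1\leftrightarrow2}+6\G_d=0$ term by term.

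\item For $a\to0$ the KK modes and superpartners decouple. Using $h_0(a)-h_0(0)\simeq\frac12a^2\ln a^2$, the coefficients of $\ln a^2$ in $\F_0$, $\F_F$ and $\F_A$ are $-\frac23$, $4$ and $-\frac{20}3$. This reproduces both colour structures of eq.~(\ref{ASM}).

\item For $a_-\to0$ at generic $\omega$, one stop becomes light. The coefficients of $\ln a_-^2$ are $-\frac16$, $-3$ and $-\frac23$. They give the factor $1+\frac{\alpha_s}{4\pi}(9C_F+2C_A)=1+\frac92\frac{\alpha_s}\pi$ of a scalar triplet \cite{scalars}. The only power singularity, $-\frac23\Omega/a_-^2$ in $\F_F$, is the mass shift (\ref{pole}) inserted in $\F_0$.

\item At $\omega=0$ the circle does not contribute, by the first check, and eq.~(\ref{brane}) gives $\F=\F_0(1+C_A\alpha_s/2\pi)$. This is what the relation $8\pi^2/g_s^2+C_A\ln g_s^2=8\pi^2/g^2_{\rm hol}$ between the physical and holomorphic couplings requires \cite{NSVZ}.

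\item For $\omega\to0$ one finds $\F_F\to0$ and $\F_A\to-\frac{20}3h_2(a)$, which differs from the value at $\omega=0$ by $-\frac83h_2(a)$. The difference must come from integrating out the light gluino, which adds $-\frac13C_A\ln m_\lambda^2$ to $T_F\F$. With $m_\lambda\propto g_s^2(v)$ \cite{NSVZ}, one has $\ln m_\lambda^2=\mbox{const}+\alpha_sT_Fh_2(a)/\pi$, and the two agree.
\end{enumerate}

\subsection{$\omega=1/2$}

We now specialize to the model of \cite{BHN,CCC}. Let $s=\sin\theta$, $c=\cos\theta$ and
\begin{equation}
\rho(\theta)=\sum_{n=1,3,5,\dots}\frac{\sin^2n\theta}{n^3},\qquad
\rho'=\sum_{n=1,3,5,\dots}\frac{\sin2n\theta}{n^2},\qquad \rho''=\ln\cot\theta .
\end{equation}
Then $\Omega=4\rho/\pi^2$, $\delta h_1=4\rho'/\pi$ and $h_1(\frac12)=h_3(\frac12)=0$. Up to constants,
\begin{align}
\F_F&=\tfrac{16}3\Big[\rho'\tan\theta-\frac{\rho}{s^2c^2}+\ln\tan\theta\Big],\nonumber\\
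\F_A&=\tfrac83\rho'\cot\theta-\tfrac{16}9\rho-\tfrac{32}3\ln s-\tfrac83\ln c .
\end{align}
Eq.~(\ref{LET}) gives
\begin{equation}\label{main}
\boxed{\begin{aligned}
A&=c^2-\frac{s^2}2+\frac{\alpha_s}{\pi}\big(C_FA_F+C_AA_A\big),\\
A_F&=-\frac12-\frac{s^2}2\ln\cot\theta+\frac{\rho'}2\cot\theta-\frac{c^2-s^2}{s^2c^2}\,\rho,\\
A_A&=c^2-\frac{s^2}4-\frac{c^2}4\ln\cot\theta+\Big(\frac{\cot\theta}4+\frac{sc}6\Big)\rho' .
\end{aligned}}
\end{equation}
For a small radius,
\begin{equation}
A_1=\frac{11}4-\Big(\frac{79}{27}+\frac59\ln\theta\Big)\theta^2+\mathcal{O}(\theta^4\ln\theta).
\end{equation}
The point $\theta=\pi/4$, or $1/R\simeq2m_t$, lies in the range $370\pm70$ GeV studied in \cite{CCC}. There $\rho'$ equals Catalan's constant $G$, and $A_1=\frac{11}{24}+\frac53G$. The relative correction $A_1/A_0=7.9$ is almost three times that of the SM. Other values are listed in table~\ref{values}.

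\begin{table}[ht]
\begin{center}
\begin{tabular}{cc|cc|cc}
$\theta$ & $1/R$ (tree level) & $A_0$ & $A_1$ & $A_0^2$ & $|A/A_{SM}|^2$\\ \hline
$0$ & $\infty$ & 1 & 2.75 & 1 & 1\\
$\pi/12$ & $6\,m_t$ & 0.900 & 2.61 & 0.809 & 0.817\\
$\pi/6$ & $3\,m_t$ & 0.625 & 2.21 & 0.391 & 0.410\\
$\pi/4$ & $2\,m_t$ & 0.250 & 1.98 & 0.0625 & 0.0845\\
$\arctan\sqrt2$ & $1.64\,m_t$ & 0 & 2.53 & 0 & 0.0063
\end{tabular}
\caption{\small Values of eq.~(\ref{main}). The last two columns are the rate relative to the SM at one and two loops, for $\alpha_s=0.108$ and $m_H\to0$.}\label{values}
\end{center}
\end{table}

Multiplying the fermion and scalar towers by their four-dimensional factors would give $A_1=\frac{11}4c^2-\frac94s^2$. In the last two rows of the table this is $0.25$ and $-0.58$, instead of $1.98$ and $2.53$. In the region of strong suppression, most of the correction is therefore missed if only the massless gluon is exchanged.

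The angle $\theta$ can be eliminated in favour of the pole masses of the top and of the lightest stop. With $\tilde\theta=\pi/2-\theta$, eq.~(\ref{pole}) gives
\begin{equation}\label{ratio}
\frac{M_{\tilde t}}{M_t}=\frac{\tilde\theta}{\theta}\left\{1+\frac{\alpha_sC_F}{\pi}\Big[\ln\frac{\theta}{\tilde\theta}+\rho(\theta)\Big(\frac1{\tilde\theta^2}-\frac1{\theta^2}\Big)\Big]\right\}.
\end{equation}
The counterterm cancels in this ratio, so eqs.~(\ref{main}) and (\ref{ratio}) relate observables. In particular, $\theta=\pi/4$ corresponds to $M_{\tilde t}=M_t$ also at this order. At the one-loop zero, $\tan^2\theta=2$, one has $\rho=0.6799$, $\rho'=0.8868$ and $\partial_\theta A_0=-\sqrt2$. To first order in $\alpha_s$ the zero of $A$ thus moves to
\begin{equation}\label{zeroshift}
\theta=\arctan\sqrt2+1.79\,\frac{\alpha_s}\pi,\qquad
\frac{M_{\tilde t}}{M_t}=0.644\Big(1-2.80\,\frac{\alpha_s}\pi\Big).
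\end{equation}

For such a light stop the Higgs mass is not negligible, and it should be restored in the one-loop term. The partial fraction expansion of the cotangent, applied to the KK sums of \cite{CCC}, gives\footnote{These sums are even in $\beta$, whereas the digamma expressions given for them in \cite{CCC} are not. Averaging those expressions over the sign of $\beta$ leads to eq.~(\ref{mH}).}
\begin{equation}\label{mH}
A_0(m_H)=3s^2c^2\int_0^1\!dx\int_0^{1-x}\!\!dy\left[\frac{1-4xy}{s^2-\sin^2\beta}-\frac{4xy}{c^2-\sin^2\beta}\right],\qquad \beta=m_H\ell\sqrt{xy}.
\end{equation}
With this $A_0$, Higgs mass effects are missing only from the $\mathcal{O}(\alpha_s)$ term, where they are controlled by $m_H^2/4M_t^2$ and $m_H^2/4M_{\tilde t}^2$.

\section{Conclusions}

We have obtained the two-loop strong correction to the Higgs-gluon coupling for a bulk top quark and an arbitrary Scherk-Schwarz twist, with all KK towers summed exactly. The amplitude remains calculable at this order, because the finite part of the only relevant counterterm drops out. Setting $C_A=0$ gives the corresponding correction to the top and stop contribution to $H\to\gamma\gamma$, since the gluon multiplet is electrically neutral.

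In the model of \cite{BHN} the suppression found in \cite{CCC} persists but is weaker. For a light Higgs and $1/R\simeq2m_t$, the rate rises from 6.3\% to 8.5\% of the SM one, and the zero moves to a lighter stop, eq.~(\ref{zeroshift}). We have not computed the Higgs mass dependence of the two-loop term, nor the two-loop electroweak and top Yukawa corrections. These, and the bottom loop, would be needed for a precise rate very close to the zero.

\appendix

\section{Graphs in a constant field}\label{graphs}

We work in Euclidean space with six-dimensional Weyl spinors, $\mathrm{tr}\,1=4$. The background is $F_{12}=B$ along a Cartan generator, so that the energy density is $B^2/2g_s^2(v)$. The symbol $\perp$ refers to the $(1,2)$ plane and $\parallel$ to the other directions. Line $i$ has charge $q_i$ and momentum $p_i$, with fifth component $m_i$ and vanishing sixth component. We have $\sum q_i=0$ and $\sum p_i=0$, and we write $P_i=p_i^2$, which includes $m_i^2$. In units of $T_F$, the colour sums are
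\begin{equation}\label{colour}
q_1^2,\,q_2^2\to C_F,\qquad q_3^2\to C_A,\qquad q_1q_2\to\tfrac12C_A-C_F,\qquad q_1q_3,\,q_2q_3\to-\tfrac12C_A .
\end{equation}

The Schwinger phases of the three propagators cancel. On the translation invariant parts that remain, the covariant momenta at the two ends of a line act as $\Pi=p+\frac q2Fx$ and $\Pi'=p-\frac q2Fx$, with $x=i\partial_p$. Inverting $\Pi^2$, $\slashed\Pi$ and $\Pi^2\delta_{MN}+2iqF_{MN}$ to order $B^2$ gives the scalar, spinor and vector propagators
\begin{gather}
\Delta=\frac1P+q^2B^2\Big(\frac{2p_\perp^2}{P^4}-\frac1{P^3}\Big),\qquad
D_{MN}=\delta_{MN}\Delta-\frac{2iqF_{MN}}{P^2}+\frac{4q^2B^2\delta^\perp_{MN}}{P^3},\nonumber\\
iS=\slashed u+qt,\qquad u=p\,\Delta+q^2B^2\,\frac{p-2p_\perp}{P^3},\qquad
t=-\frac{iB\gamma_1\gamma_2\,\slashed p_\parallel}{P^2}.
\end{gather}
Denote by $\mathcal{J}_i=\int\Delta_i$ the propagator at coincident points. The graphs are
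\begin{align}
\mbox{(a)}&=-\tfrac12\iint\mathrm{tr}\big[\gamma_M(\slashed u_1+q_1t_1)\gamma_N(\slashed u_2-q_2t_2)\big]D_{3,MN}\nonumber\\
&=8\iint\Big\{u_1\!\cdot\!u_2\,\Delta_3+B^2\frac{(p_1\!\cdot\!p_2)_\parallel}{P_1P_2P_3}\Big[\frac{2q_3^2}{P_3^2}-\frac{q_1q_3}{P_1P_3}-\frac{q_2q_3}{P_2P_3}\Big]\Big\},\nonumber\\
\mbox{(b)}&=-\tfrac12\iint D_{3,MN}\,(\Pi_1-\Pi_2)_M(\Pi_1'-\Pi_2')_N\,\Delta_1\Delta_2
+\tfrac12(\mathcal{J}_1+\mathcal{J}_2)\int D_{3,MM},\nonumber\\
\mbox{(c)}&=2\iint\mathrm{tr}\big[(\slashed u_1+q_1t_1)(\slashed u_3-q_3t_3)\big]\Delta_2
=8\iint\Big\{u_1\!\cdot\!u_3\,\Delta_2-q_1q_3B^2\frac{(p_1\!\cdot\!p_3)_\parallel}{P_1^2P_2P_3^2}\Big\},\nonumber\\
\mbox{(d)}&=\tfrac12\mathcal{J}_1\mathcal{J}_2 .\label{raw}
\end{align}
The multiplicities of (d) follow from the potential $\frac12\sum_r(\phi^\dagger\sigma_rT^A\phi)^2$, where $\phi$ is the $SU(2)_R$ doublet of scalars. The terms with two equal scalars come from the $R$-neutral auxiliary field.

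Let $J_i$, $N_i$, $L_i$ be the integrals of $P_i^{-1}$, $P_i^{-2}$, $P_i^{-3}$. Then $\mathcal{J}_i=J_i-\frac13q_i^2B^2L_i$, and the $B^2$ coefficient of $\mathcal{J}_i\mathcal{J}_j$ is $E_{ij}=-\frac13(q_i^2L_iJ_j+q_j^2L_jJ_i)$. For $\{i,j,k\}=\{1,2,3\}$ define
\begin{gather}
H_k=\iint\frac1{P_iP_jP_k^2},\qquad I_k=\iint\frac1{P_iP_jP_k^3},\qquad
M_{kj}=4\iint\frac{(p_k\!\cdot\!p_j)_\perp}{P_iP_jP_k^3},\nonumber\\
Z=\iint\frac{(p_1\!\cdot\!p_2)_\perp}{P_1P_2P_3^3},\qquad
K=\int d^dx\;x_\perp^2\,\Delta_1\Delta_2\Delta_3\big|_{B=0}.
\end{gather}
In position space, $p_\perp/P^{n+1}$ is $ix_\perp/2n$ times the transform of $1/P^n$. This and an integration by parts give
\begin{equation}\label{ids}
\iint\frac{(p_i\!\cdot\!p_j)_\perp}{P_i^2P_j^2P_k}=-\frac K4,\qquad
\iint\frac{(p_i\!\cdot\!p_j)_\perp}{P_i^2P_jP_k^2}=\frac{M_{kj}}2,\qquad
M_{ki}+M_{kj}=\frac K2-2H_k .
\end{equation}
Under the integral $\sum\Pi_i=0$, so $2\Pi_i\cdot\Pi_j=\Pi_k^2-\Pi_i^2-\Pi_j^2$, and each $\Pi_i^2$ cancels $\Delta_i$. On rotation invariant functions $p_i\cdot p_j=\Pi_i\cdot\Pi_j-\frac14q_iq_jB^2x_\perp^2$. The $B^2$ coefficient of $\iint u_i\cdot u_j\,\Delta_k$ is therefore
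\begin{equation}
U_{ij}=\tfrac12(E_{ij}-E_{ik}-E_{jk})-\tfrac14q_iq_jK+\Big\{\tfrac12q_i^2\big[L_i(J_j-J_k)-H_i-M_{ij}\big]+(i\leftrightarrow j)\Big\}.
\end{equation}
In (b), the contractions of $(\Pi_1-\Pi_2)_M(\Pi'_1-\Pi'_2)_N$ with $\delta_{MN}$ and with $F_{MN}$ are, respectively,
\[
2\Pi_1^2+2\Pi_2^2-\Pi_3^2-\tfrac12(q_1-q_2)^2B^2x_\perp^2,\qquad
B^2\big[(q_1-q_2)\,x_\perp\!\cdot(p_1-p_2)+iq_3\big].
\]
The $B^2$ coefficients of eq.~(\ref{raw}) are then
\begin{align}
\G_a&=8U_{12}+8q_3^2\big[H_3-L_3(J_1+J_2)-2Z\big]\nonumber\\
&\quad-\big\{4q_1q_3\big[H_1-H_3-N_1N_3-M_{32}\big]+(1\leftrightarrow2)\big\},\nonumber\\
\G_b&=\tfrac12E_{12}+2(E_{13}+E_{23})+\tfrac12(q_1^2+q_2^2)K+q_3(q_1-q_2)(M_{31}-M_{32})\nonumber\\
&\quad+q_3^2\big[4L_3(J_1+J_2)-2H_3+8Z\big],\nonumber\\
\G_c&=8U_{13}-2q_1q_3\big[2N_1N_3-2H_1-2H_3+K\big],\qquad \G_d=\tfrac12E_{12}.\label{Gs}
\end{align}

\section{Two-loop integrals}\label{integrals}

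For $m_1+m_2+m_3=0$, eqs.~(3.8)--(3.11) of \cite{DS} give, in the notation of eq.~(\ref{basis}) and with $\kappa=(d-2)/[4(d-5)]$,
\begin{align}
H_k&=\kappa\,\big[X_{ij}-X_{ki}-X_{kj}-Y_{ki}-Y_{kj}\big],\nonumber\\
I_k&=\frac{\kappa}{2(d-7)}\Big\{\frac{eJ_iJ_j}{m_i^3m_j^3}+\frac1{m_k^2}\sum_{l=i,j}\Big[Y_{lk}+(d-5)\,eX_{kl}+\tfrac12(d-5)(d-6)Y_{kl}\Big]\Big\}.\label{DS}
\end{align}
If one mass vanishes, the same formulas hold after deleting the terms that contain its tadpole \cite{DS,DNS}. To obtain the other integrals we replace $\perp$ products by $2/d$ times the $d$-dimensional ones. In $K$ we let $x_\perp^2$ act on line $k$. This gives
\begin{gather}
K=\frac4d\big[eH_k+4m_k^2I_k\big],\qquad
M_{ki}-M_{kj}=\frac8d\big[L_k(J_i-J_j)+(m_i^2-m_j^2)I_k\big],\nonumber\\
Z=\frac1d\big[H_3-L_3(J_1+J_2)-2m_1m_2I_3\big].
\end{gather}
In the coefficient of each product of tadpoles we eliminate the third mass. Terms $e^2X$, $eY$, $eW$ and $eV$ vanish after the KK summation as $e\to0$, and can be dropped. To this accuracy $\kappa=-\frac12-\frac34e$, $N_iN_j=(1+e)X_{ij}$, $L_iJ_j=\frac14W_{ij}$, and
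\begin{align}
K&=\tfrac16\sum_{i<j}\big(eX_{ij}+2Y_{ij}+2Y_{ji}\big),\nonumber\\
H_k+M_{ki}&=\tfrac1{24}e\,(X_{ij}+3X_{kj}-X_{ki})+\tfrac16(Y_{ji}+Y_{jk}+Y_{ki})+\tfrac1{12}(W_{ki}-W_{kj}),\label{red}\\
Z&=\big(\tfrac18+\tfrac{19}{96}e\big)(X_{13}+X_{23}-X_{12})+\sum_{l=1,2}\big(\tfrac18Y_{3l}-\tfrac1{16}W_{3l}+\tfrac1{24}V_{3l}\big).\nonumber
\end{align}
Substituting eqs.~(\ref{colour}), (\ref{DS}) and (\ref{red}) in eq.~(\ref{Gs}) gives eqs.~(\ref{GF}) and (\ref{GA}). The terms $X_{ij}$ without a factor $e$ cancel within each graph.

\section{Zero-mode exchange and pole masses}\label{zero}

Take $m_3=0$ and $m_1=-m_2=m$. The integrals $I_{bcn}=\iint P_1^{-b}P_2^{-c}P_3^{-n}$ are given by eqs.~(2.17) and (2.19) of \cite{DS}:
\[
I_{bcn}=\frac{J^2}{m^{2(b+c+n-2)}}\,
\frac{\Gamma(n+b-\frac d2)\,\Gamma(n+c-\frac d2)\,\Gamma(\frac d2-n)\,\Gamma(n+b+c-d)}{\Gamma(b)\,\Gamma(c)\,\Gamma^2(1-\frac d2)\,\Gamma(\frac d2)\,\Gamma(2n+b+c-d)} .
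\]
Up to terms $e^2X$, this gives $m^2I_{311}=-\frac14eX$, $m^4I_{411}=m^2I_{113}=-\frac1{12}eX$ and $m^2I_{221}=0$. From eq.~(\ref{red}), $K=-\frac12eX$ and $U_{12}=[\frac7{48}(q_1^2+q_2^2)+\frac18q_1q_2]\,eX$.

The exchange of $A_5$ and $\sigma$ is the part $M=N=5,6$ of eq.~(\ref{raw}). In (a) the Dirac algebra removes the fifth components of the momenta, and leaves the $B^2$ coefficient of
\[
4\iint\Big\{(u_1\!\cdot\!u_2-u_{1,5}\,u_{2,5})\,\Delta_3-q_1q_2B^2\,\frac{(p_1\!\cdot\!p_2)_\parallel+m^2}{P_1^2P_2^2P_3}\Big\}.
\]
The three terms in braces give $U_{12}$, $-\frac16(q_1^2+q_2^2)\,eX$ and $-\frac18q_1q_2\,eX$. The total is $-\frac1{12}(q_1^2+q_2^2)\,eX\to-\frac16C_F\,eX$.

In (b) the seagull is scaleless, and $A_5$ gives $-2m^2\iint\Delta_1\Delta_2\Delta_3$. Its $B^2$ coefficient is $-\frac16(q_1^2+q_2^2)\,eX\to-\frac13C_F\,eX$. The odd auxiliary field gives $\G_d\to-\frac1{12}C_F\,eX$. These results form the middle column of eq.~(\ref{table}).

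Finally we compute the mass shifts. At $B=0$ the four graphs in eq.~(\ref{raw}) equal
\[
4(J_1J_2-J_1J_3-J_2J_3),\quad \tfrac12J_1J_2+2(J_1+J_2)J_3,\quad 4(J_1J_3-J_1J_2-J_2J_3),\quad \tfrac12J_1J_2 .
\]
Cutting a line and putting it on shell gives its mass shift. For a scalar, $\delta m^2$ is the coefficient of its tadpole $J$. For the fermion it is $-\frac12$ times that coefficient. In units of $\alpha_sC_F/8\pi$, the circle gives $\delta m^2=4\Omega$ in both cases.

The image term is twice the gluon exchange minus the sum of the even and odd exchanges. In dimensional reduction the standard on-shell gluon self-energies are $m^2(10-6\lambda)$ for a fermion and $m^2(7-3\lambda)$ for a scalar, where $\lambda=2/e+\ln(m^2/\mu^2)$. By the cutting rule above, the sums of even and odd exchanges are $-4J$ and $2J$, with $J=m^2(\lambda-1)$. For both spins the image term is thus $m^2(16-8\lambda)$. Its pole is cancelled by eq.~(\ref{ct}), which leaves
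\begin{equation}\label{pole}
M^2=m^2+\frac{\alpha_sC_F}{2\pi}\Big[\Omega+m^2\Big(4-2\ln\frac{m^2}{\mu^2}\Big)\Big].
\end{equation}
For the massless scalar at $a=\omega=1/2$ this is $M^2=7\zeta(3)g_s^2C_F/(16\pi^2\ell^2)$, the known Scherk-Schwarz radiative mass \cite{DPQ}. Setting $\omega=1/2$ and $|m|=\theta/\pi$ or $\tilde\theta/\pi$ gives eq.~(\ref{ratio}).

\end{document}
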